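# A quenched invariance principle with random centring for the random walk on the exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nearest-neighbour random walk on $\mathbb Z$ driven by the symmetric simple exclusion process in equilibrium. Averaged over the environment, this walk is known to have a non-zero speed $v(\rho)$ and Brownian fluctuations at every density $\rho$ but at most one. We determine its fluctuations in a fixed realisation of the environment, at all of these densities and with no perturbative assumption. The quenched central limit theorem fails for every deterministic centring. It holds almost surely, in functional form, once the walk is centred at an explicit affine function of the initial particle configuration. The annealed variance exceeds the quenched one by exactly $\rho(1-\rho)v'(\rho)^2/|v(\rho)|$.

We also show that $v$ is infinitely differentiable with $v'>0$ away from the critical density. This confirms the continuity conjectured by Hilário, Kious and Teixeira. The proof adapts a comparison method developed for coalescents in fixed pedigrees.

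**Keywords:** random walk in dynamic random environment; exclusion process; quenched invariance principle; linear response

## 1 Introduction

A random walk on top of the symmetric simple exclusion process is a basic model of a particle carried by a fluid. The walk has one drift on occupied sites and another on vacant sites. Since particles are conserved, time correlations of the environment decay only like $t^{-1/2}$, and methods for rapidly mixing environments do not apply.

The annealed theory, which averages over the environment, is well developed. A law of large numbers and an invariance principle were proved by Avena et al. (2013) for strong drifts, and by Huveneers and Simenhaus (2015) for very fast or very slow environments. Hilário et al. (2020) obtained both whenever the speed is non-zero, and Conchon-Kerjan et al. (2024) showed that this excludes at most one density $\rho_c$. Continuity of the speed away from $\rho_c$ is conjectured in Hilário et al. (2020), and the question is raised again in Conchon-Kerjan and Palaniappan (2026). In a different regime, where the environment is accelerated with the scaling parameter, Jara and Menezes (2020) found an annealed limit with two independent Gaussian components.

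Walkers released into the same fluid share one realisation of it, so their spread is described by the quenched law. Quenched invariance principles with deterministic centring are known for rapidly mixing environments (Rassoul-Agha and Seppäläinen, 2005; Dolgopyat et al., 2008; Couillard and Scali, 2026) and for a driftless walk on the exclusion process (Menezes et al., 2022). In static one-dimensional environments a random centring is needed (Goldsheid, 2007; Peterson, 2008). The present model lies between these cases, and we know of no quenched limit theorem for it at any choice of unequal drifts.

Here we settle the quenched problem for every $\rho\ne\rho_c$. On the scale $\sqrt n$, the environment affects the position at time $n$ through a single statistic, the number of particles initially between $0$ and $vn$. Everything else averages out, including the entire motion of the particles. The heuristic reason is that two walks in the same environment pass a given site about $\sqrt n$ time units apart. In that time particles move only a distance $n^{1/4}$. The two walks therefore see unrelated local configurations but the same large-scale density.

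The method comes from Alberti et al. (2025), who identified the random limit of a coalescent given its pedigree. They single out a coarse-grained part of the environment, build a naive process from that part alone, and bound the $L^2$-distance between the true and the naive conditional quantities with two conditionally independent copies. The use of two copies goes back to Bolthausen and Sznitman (2002). In a pedigree, the retained information is the list of large reproduction events. For us it is the conserved density. Two difficulties are new. The dependence of the walk on the density is not explicit and has to be shown to be linear, and the two copies do not separate in a bounded number of steps. We resolve both using monotonicity.

## 2 Model and main results

### 2.1 The walk in a fixed environment

Fix $\gamma>0$, $0<p_\circ<p_\bullet<1$ and $\rho\in(0,1)$. Each edge of $\mathbb Z$ carries an independent Poisson clock of rate $\gamma$. At time $0$, site $y$ holds the *label* $y$. When a clock rings, the labels at the ends of its edge are exchanged. Let $\pi_t(y)$ be the position of label $y$ at time $t$.

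Independently of the clocks, the labels receive i.i.d. Bernoulli($\rho$) *colours* $\eta_0(y)$. The exclusion process is given by $\eta_t(\pi_t(y))=\eta_0(y)$. The *environment* $\omega$ consists of the colours and the clocks. We write $\bar\eta=\eta-\rho$ and $\chi=\rho(1-\rho)$.

Let $(U_{x,t})_{x\in\mathbb Z,\,t\in\mathbb N_0}$ be i.i.d. uniform on $[0,1]$ and independent of $\omega$. A walk at $x$ at integer time $t$ *reads* the label there. It steps to the right if $U_{x,t}\le p$ and to the left otherwise, where $p=p_\bullet$ if $\eta_t(x)=1$ and $p=p_\circ$ if $\eta_t(x)=0$. Write $(X^{x,s}_t)_{t\ge s}$ for the walk started from $x$ at time $s$, and $X=X^{0,0}$. The joint law $\mathbb P=\mathbb P_\rho$ is the *annealed* law, and $P^\omega=\mathbb P(\,\cdot\mid\omega)$ is the *quenched* law.

Walks at even distance cannot cross without meeting. Hence $X_t$ is non-decreasing in $\eta_0$, and
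$$X^{x,s}_t\le X^{x',s}_t\qquad\text{whenever } x'-x\in2\mathbb N_0 .\tag{1}$$

### 2.2 The annealed limit

We use the following results of Hilário et al. (2020, Theorem 2.1 and Proposition 3.6) and Conchon-Kerjan et al. (2024, Theorem 1.2).

**Theorem 2.1.** *There is $\rho_c\in[0,1]$ such that, for $\rho\in(0,1)\setminus\{\rho_c\}$, $X_n/n$ converges almost surely to a constant $v=v(\rho)$ with the sign of $\rho-\rho_c$. Under $\mathbb P$, the process $(X_{\lfloor nt\rfloor}-vnt)/\sqrt n$ converges in law to a Brownian motion of variance $\sigma^2=\sigma^2(\rho)>0$. For every $\rho_0\in(\rho_c,1)$ there is $a>0$ such that, for all $p>0$,*
$$\sup_{\rho\in[\rho_0,1)}\mathbb P_\rho(X_n\le 3an)=O(n^{-p}).\tag{2}$$

### 2.3 Main result

Let $S_n$ be the sum of $\bar\eta_0(y)$ over $0\le y<vn$ if $v>0$, and over $vn<y\le0$ if $v<0$.

**Theorem 2.2.** *The speed $v$ is infinitely differentiable on $(0,1)\setminus\{\rho_c\}$. At every such density,*
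$$v'(\rho)>0\qquad\text{and}\qquad \sigma_{\mathrm q}^2:=\sigma^2-\frac{\chi\,v'(\rho)^2}{|v(\rho)|}>0 .$$
*Put*
$$Z_n:=vn+\beta S_n,\qquad \beta:=\frac{v'(\rho)}{|v(\rho)|}.$$
*Then for almost every $\omega$, under $P^\omega$,*
$$\Big(\frac{X_{\lfloor nt\rfloor}-Z_{\lfloor nt\rfloor}}{\sqrt n}\Big)_{t\ge0}\ \Longrightarrow\ (\sigma_{\mathrm q}B_t)_{t\ge0}$$
*in the Skorokhod topology, where $B$ is a standard Brownian motion. Moreover, almost surely, $E^\omega X_n=Z_n+o(\sqrt n)$ and $\operatorname{Var}^\omega X_n=\sigma_{\mathrm q}^2n+o(n)$.*

**Corollary 2.3.** *Let $\rho\ne\rho_c$ and $\sigma_{\mathrm e}^2:=\sigma^2-\sigma_{\mathrm q}^2>0$.*

1. *The quenched law of $((X_{\lfloor nt\rfloor}-vnt)/\sqrt n)_{t\ge0}$ converges in distribution to the conditional law of $\sigma_{\mathrm q}B+\sigma_{\mathrm e}B'$ given $B'$, where $B,B'$ are independent standard Brownian motions.*
2. *For every deterministic sequence $(c_n)$, the quenched laws of $(X_n-c_n)/\sqrt n$ are almost surely not tight.*

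*Proof.* Part 1 follows from Theorem 2.2 and Donsker's theorem for $S$. For part 2, $\limsup_n|Z_n-c_n|/\sqrt n$ is almost surely constant by Kolmogorov's zero-one law. Since $\beta S_n/\sqrt n$ has a non-degenerate Gaussian limit, this limsup exceeds any given number with positive probability. It is therefore infinite. ∎

The proof of Theorem 2.2 occupies Section 3, with two lemmas deferred to the appendices. Section 4 gives examples and Section 5 discusses what remains open.

## 3 Proof of the main result

Reflecting space and exchanging particles with holes replaces $(\rho,p_\circ,p_\bullet)$ by $(1-\rho,1-p_\bullet,1-p_\circ)$. This reverses the speed and preserves the statement of the theorem. We therefore assume $\rho>\rho_c$, so that $v>0$.

Throughout, $n$ is a large parameter, and times and sites are bounded by a fixed power of $n$. A quantity is *negligible* if it is $O(n^{-p})$ for every $p$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $A\prec b$ if
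$$\|A\|_p\le C_{p,\varepsilon}\,n^\varepsilon b\qquad\text{for all }p\ge1,\ \varepsilon>0,$$
uniformly in the times and sites involved. This relation is preserved by conditional expectation. It implies that w.o.p. $|A|\le n^\varepsilon b$ for all these times and sites simultaneously. The converse holds too, since all our variables are polynomially bounded in every $L^p$. In particular,
$$A\prec b\quad\Longrightarrow\quad \mathbb EA^2\le n^\varepsilon b\,\mathbb E|A|+\text{negligible}.\tag{3}$$
Each label performs a continuous-time simple random walk. A Chernoff bound, summed over labels, gives for each $\varepsilon>0$ and all $m\ge1$:
$$\text{w.o.p. no label crosses an interval of length } n^\varepsilon\sqrt m\text{ during }[s,s+m].\tag{4}$$

### 3.1 Regeneration and proof strategy

#### 3.1.1 Marked labels and regeneration times

Regeneration times in the spirit of Sznitman and Zerner (1999) were constructed for this model by Avena et al. (2013) and Huveneers and Simenhaus (2015). We use a variant of the marking scheme of the former, chosen so that the dependence on $\rho$ is explicit.

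The set of labels *marked* at integer time $t$ is
$$M_t=\{y:\ \pi_s(y)\le X_s\text{ for some integer }0\le s<t,\ \text{ or }\ \pi_t(y)<X_t\}.$$
Let $\mathcal F_t$ be generated by the clocks up to time $t$, the uniforms before time $t$, the set $M_t$ and the colours of its elements. The walk is adapted to this filtration. The event $\{M_t=M\}$ does not depend on colours outside $M$. Therefore
$$\text{given }\mathcal F_t,\text{ the unmarked colours are i.i.d. Bernoulli}(\rho),\tag{5}$$
and they are independent of the future clocks and uniforms. Put
$$W_t=X_t-vt,\qquad J_t=\sum_{y\in M_t,\ y\ge0}\bar\eta_0(y).$$

Call $t$ *clean* if $M_t=\{y:\pi_t(y)<X_t\}$. Time $0$ is clean. If $s<t$ are clean, then
$$|M_t\setminus M_s|=X_t-X_s.\tag{6}$$
To see this, count the labels between the walk and an edge far to the left whose clock has not rung by time $t$. Define
$$R(t)=\inf\{s\in\mathbb N,\ s>t:\ X_s\le\pi_s(y)\text{ for some $y$ with }\pi_t(y)<X_t\},\qquad D_t=\{R(t)=\infty\}.$$
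The *regeneration times* $\tau_1<\tau_2<\cdots$ are the clean times $t\ge1$ for which $D_t$ occurs. They cut time into *blocks*. Let $\tau(t)$ be the first regeneration time strictly after $t$.

**Lemma 3.1.** *Let $\rho_0\in(\rho_c,1)$. There is $c>0$ such that, uniformly in $\rho\in[\rho_0,1)$: $\mathbb P(D_0)\ge c$; w.o.p. there are at least $cn$ clean times in $[1,n]$; and $\mathbb P(\tau_1>n)$ is negligible.*

*Proof.* See Appendix A. ∎

#### 3.1.2 The response of the speed to the density

Let $Q=\mathbb P(\,\cdot\mid D_0)$. For processes $V,V'$, write $\langle V,V'\rangle=E_Q[V_{\tau_1}V'_{\tau_1}]/E_Q\tau_1$.

**Lemma 3.2.** *Given $\mathcal F_t$ and $\tau(t)$, the increments of $(X,J)$ and the regeneration times after $\tau(t)$ have the same law as those from time $0$ under $Q$. Under $Q$, the increments of $(t,X_t,J_t)$ over successive blocks are i.i.d. The function $v$ is infinitely differentiable on $(\rho_c,1)$, and*
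$$E_QW_{\tau_1}=E_QJ_{\tau_1}=0,\qquad \langle J,J\rangle=\chi v,\qquad\langle W,J\rangle=\chi v'.\tag{7}$$

*Proof.* After a clean time $m$, the walk reads no label of $M_m$ before time $R(m)$. By (5), the evolution after $m$ restricted to $D_m$ therefore has, given $\mathcal F_m$, the law of the evolution from time $0$ restricted to $D_0$.

If $u<m$ and $R(u)>m$, then $D_m$ implies $D_u$. Hence, for $m>t$,
$$\{\tau(t)=m\}=\{m\text{ is clean, and }R(u)\le m\text{ for all clean }u\in(t,m)\}\cap D_m .$$
Likewise $D_0\cap\{\tau_1=m\}=B_m\cap D_m$, where $B_m$ is the first event on the right for $t=0$, intersected with $\{R(0)>m\}$. In both identities, $D_m$ is intersected with an event in $\mathcal F_m$. This proves the first two assertions, and shows that
$$\nu_\rho(m,x,k):=Q(\tau_1=m,\,X_m=x,\,J_m=k-\rho x)=\mathbb P(B_m,\,X_m=x,\,J_m=k-\rho x).$$
By (6), on the last event $M_m$ contains exactly $x$ non-negative labels, $k$ of them of colour $1$. The event depends on no other colours. Summing over the possible sets and colourings gives
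$$\nu_\rho(m,x,k)=c(m,x,k)\,\rho^k(1-\rho)^{x-k},\qquad 0\le k\le x\le m,$$
where $c(m,x,k)$ does not depend on $\rho$.

Thus $\partial_\rho\nu_\rho=\chi^{-1}(k-\rho x)\nu_\rho$, and $|\partial^j_\rho\nu_\rho|\le C_jm^j\nu_\rho$ locally uniformly in $\rho$. By the uniform tail bound in Lemma 3.1, sums of polynomials against $\nu_\rho$ may be differentiated termwise any number of times. The law of large numbers gives $v=E_QX_{\tau_1}/E_Q\tau_1$. So $v$ is smooth and $E_QW_{\tau_1}=0$. The other three identities in (7) follow by differentiating, in turn,
$$\sum\nu_\rho=1,\qquad\sum\nu_\rho\,(k-\rho x)=0,\qquad\sum\nu_\rho\,(x-v(\rho)m)=0 .\qquad∎$$

Put $Y_t=W_t-\beta J_t$. The central limit theorem for the blocks identifies $\sigma^2=\langle W,W\rangle$. Then (7) gives
$$\langle Y,J\rangle=0,\qquad\langle Y,Y\rangle=\sigma^2_{\mathrm q}.\tag{8}$$

#### 3.1.3 Estimates for a single walk

**Lemma 3.3.** *Let $t\ge0$, $m\ge1$, $\varepsilon>0$ and $V,V'\in\{W,J,Y\}$. Write $\delta V=V_{t+m}-V_t$.*

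1. *$\delta V\prec\sqrt m$ and $\mathbb E[\delta V\mid\mathcal F_t]\prec1$.*
2. *$\mathbb E[\delta V\,\delta V'\mid\mathcal F_t]-m\langle V,V'\rangle\prec m^{3/4}$.*
3. *$\|\mathbb E[W_m\mid\mathcal F_t]\|_2\le C(t+1)$, with $C$ independent of $m$, $t$ and $n$.*
4. *W.o.p. all labels of $M_t$ are to the left of $X_t+n^\varepsilon$ at time $t$, and all labels read up to time $m$ belong to $I_m:=[-n^\varepsilon,\,vm+n^\varepsilon\sqrt m]$.*
5. *$\delta J-\sum_{0\le x<vm}\bar\eta_t(X_t+x)\prec m^{1/4}$. In particular, $J_m-S_m\prec m^{1/4}$.*

*Proof.* By Lemmas 3.1 and 3.2, all relevant blocks have length $\prec1$. By (6), the oscillation of $V$ on a block is at most a constant times its length. The inequalities of Doob and Rosenthal, applied to the centred i.i.d. block increments after $\tau(t)$, give $\delta V\prec\sqrt m$.

Wald's identity gives $E_QV_{\tau(s)}=0$. Under $Q$, the block containing $s$ has mean length at most $\sum_{u\ge0}E_Q[\tau_1;\tau_1>u]=E_Q\tau_1^2$. Hence $\sup_s|E_QV_s|<\infty$. Splitting at $\tau(t)$ now yields the rest of part 1. It also yields part 3, since $|W_{\tau(t)\wedge m}|\le2\tau_{t+1}$ and $\|\tau_{t+1}\|_2\le C(t+1)$.

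For part 2, take the $\lfloor m/E_Q\tau_1\rfloor$ blocks following $\tau(t)$. They are independent of $\mathcal F_t$, and their total length differs from $m$ by $\prec\sqrt m$. By part 1, the increment of $V$ over them differs from $\delta V$ by $\prec m^{1/4}$. The claim follows.

For part 4, use part 1 and (4) with $\varepsilon/3$. A label at or to the left of $X_s$ at time $s<t$ has, at time $t$, position at most
$$X_t-v(t-s)+2n^{\varepsilon/3}\sqrt{t-s}\le X_t+n^{2\varepsilon/3}/v .$$
Similarly, a label $y$ read at time $s$ satisfies $|y-vs|\le2n^{\varepsilon/3}\sqrt s$.

For part 5, name each label by its position $x$ relative to $X_t$ at time $t$. By part 4, the difference to be estimated equals, up to an error $\prec1$,
$$\sum_{x\notin M_t}\bar\eta_t(X_t+x)\big(\mathbf 1\{x\in M_{t+m}\}-\mathbf 1\{x<vm\}\big).$$
By part 1 and (4), w.o.p. only labels with $|x-vm|\le n^\varepsilon\sqrt m$ contribute. Restrict the sum to these, condition on $\mathcal F_t$, and treat the two indicators separately. The second gives a sum of independent centred terms. The first gives a martingale, if colours are revealed one at a time as their labels are read or marked. Each has $O(n^\varepsilon\sqrt m)$ non-zero increments, bounded by $1$. Burkholder's inequality finishes the proof. ∎

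The environment seen from the walk is not in equilibrium. The next lemma compares the walk with one that starts in equilibrium.

**Lemma 3.4.** *Let $t,m\le n$, fix $\varepsilon>0$, and let $\ell\in[n^\varepsilon,n]$ be even. Resample the colours of $M_t$ independently, and move the space-time origin to $(X_t+\ell,t)$. The resulting system, denoted by a tilde, has the law of the original system and is independent of $\mathcal F_t$. W.o.p. no resampled label starts in $[0,\infty)$, and $X^{X_t+\ell,t}_{t+m}=X_t+\ell+\tilde X_m$. Moreover,*
$$\mathbb E\big|X^{X_t+\ell,t}_{t+m}-X_{t+m}\big|\prec\ell.\tag{9}$$

*Proof.* The first claim is (5). For the second, apply Lemma 3.3(4) with $\varepsilon/2$ to both systems: w.o.p. the resampled labels start to the left of $-\ell/2$, and $\tilde X$ reads no such label. By (1), the difference in (9) is non-negative. Up to a negligible error, its mean is $\ell+\mathbb EW_m-\mathbb E[W_{t+m}-W_t]$. Now apply Lemma 3.3(1). ∎

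**Lemma 3.5.** *There is $c>0$ such that $\mathbb E[W_nJ_n]\ge cn$ and $\mathbb E\operatorname{Var}^\omega X_n\ge cn$ for large $n$.*

*Proof.* See Appendix B. ∎

#### 3.1.4 Roadmap

Our naive process is $Z$, which depends on the environment only through the initial density. For $\mathcal E=\sigma(\eta_0)$ or $\mathcal E=\sigma(\omega)$, we measure its accuracy by
$$\alpha_{\mathcal E}(n):=\mathbb E\Big[\big(\mathbb E[X_n\mid\mathcal E]-Z_n\big)^2\Big].$$
The proof has three steps.

1. If $\alpha_{\mathcal E}(n)$ is smaller than $n$ by a power, then $X-Z$ is close to a martingale given $\mathcal E$ (Section 3.2). For deterministic centring and i.i.d. space-time environments, this principle is due to Rassoul-Agha and Seppäläinen (2005).
2. Such a bound holds for $\sigma(\eta_0)$, because the exclusion dynamics damps all dependence on $\eta_0$ other than that on the density (Section 3.3).
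3. Two walks in the same environment spend most of their time far apart. Their martingales from steps 1 and 2 are therefore nearly orthogonal, which transfers the bound to $\sigma(\omega)$ (Section 3.4).

A second application of step 1 then gives the theorem.

### 3.2 Martingale approximation, proof of Theorem 2.2

From now on $n$ is a power of $2$. Let $L$ be the power of $2$ in $(n^{1/10}/2,\,n^{1/10}]$, and put $K=n/L$. For either choice of $\mathcal E$, let $\mathcal H_t=\mathcal F_t\vee\mathcal E$ and
$$\zeta_k=X_{(k+1)L}-\mathbb E[X_{(k+1)L}\mid\mathcal H_{kL}],\qquad N_k=\sum_{j<k}\zeta_j,\qquad g_k=Y_{(k+1)L}-Y_{kL}-\zeta_k .$$
Then $N$ is a martingale for $(\mathcal H_{kL})_k$. By Lemma 3.3(1), $\zeta_k\prec\sqrt L$ and $g_k\prec\sqrt L$.

**Lemma 3.6.** *With $b=\alpha_{\mathcal E}(L)+L^{3/4}$, we have $\mathbb Eg_k^2\prec b$ and*
$$\mathbb E\max_{t\le n}\big(X_t-Z_t-N_{\lfloor t/L\rfloor}\big)^2\prec Kb .$$

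*Proof.* Put $t=kL$, so that
$$g_k=\mathbb E[W_{t+L}-W_t\mid\mathcal H_t]-\beta(J_{t+L}-J_t).$$
Apply Lemma 3.4 with $m=L$ and $\ell$ of order $L^{1/4}$. Together with Lemma 3.3(5), it gives
$$\mathbb E|W_{t+L}-W_t-\tilde W_L|+\mathbb E|J_{t+L}-J_t-\tilde S_L|\prec L^{1/4}.$$
Condition on $\mathcal H_t$ and the resampled colours. The extra colours do not change the conditional mean of $W_{t+L}-W_t$, and the conditional mean of $\tilde W_L$ is $\mathbb E[\tilde W_L\mid\tilde{\mathcal E}]$. So $\tilde g=\mathbb E[\tilde W_L\mid\tilde{\mathcal E}]-\beta\tilde S_L$ satisfies $\mathbb E|g_k-\tilde g|\prec L^{1/4}$. Also $g_k-\tilde g\prec\sqrt L$ and $\mathbb E\tilde g^2=\alpha_{\mathcal E}(L)$. By (3), $\mathbb Eg_k^2\prec b$.

Next we bound correlations. Let $q=\lceil4/v\rceil$. The first term of $g_k$ is a function of $\eta_t$, and possibly of the clocks during $[t,t+L]$, as seen from $X_t$. Define $g_k^*$ by evaluating this function after giving colour $0$ to all labels outside $M_{t+qL}$. Then $g_k^*$ is $\mathcal F_{t+qL}$-measurable.

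By (4) and Lemma 3.3(1), w.o.p. every label that comes within distance $L$ of $X_t$ during $[t,t+L]$ is within distance $2L$ of it at time $t$, and is marked by time $t+qL$. So $\|g_k-g_k^*\|_2$ is negligible. For $j>k$, $g_k$ is orthogonal to $\zeta_j$. Hence, for $k+q\le k'\le K$, Lemma 3.3(1) gives
$$\mathbb E\Big[g_k\sum_{k+q\le j<k'}g_j\Big]=\mathbb E\big[g_k^*\,(Y_{k'L}-Y_{t+qL})\big]+\text{negligible}\prec\sqrt L .$$
The terms with $|j-k|<q$ are handled by Cauchy–Schwarz. It follows that $\mathbb E(\sum_{k\le j<k'}g_j)^2\prec(k'-k)b$ for all $k<k'\le K$. The Rademacher–Menshov dyadic decomposition costs a factor $(1+\log_2K)^2$ and gives $\mathbb E\max_{k\le K}(Y_{kL}-N_k)^2\prec Kb$.

Finally, $X_t-Z_t-Y_t=\beta(J_t-S_t)\prec n^{1/4}$, and $X-Z$ varies by $O(L)$ over $L$ steps. ∎

The following approximation lemma is proved in Section 3.4.

**Lemma 3.7.** $\alpha_{\sigma(\omega)}(n)\prec n^{1-1/400}$.

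*Proof of Theorem 2.2.* Smoothness is part of Lemma 3.2. By Lemma 3.3(2) and (7), $\mathbb E[W_nJ_n]/n\to\chi v'$, so Lemma 3.5 gives $v'>0$. By Lemma 3.3(2,5) and (8), $\mathbb E(X_n-Z_n)^2/n\to\sigma_{\mathrm q}^2$. Since $Z_n$ is a function of $\omega$, we have $\mathbb E(X_n-Z_n)^2\ge\mathbb E\operatorname{Var}^\omega X_n$. Hence $\sigma^2_{\mathrm q}>0$.

Take $\mathcal E=\sigma(\omega)$. For almost every $\omega$, $N$ is a martingale under $P^\omega$, with increments bounded by $2L=o(\sqrt n)$. Lemmas 3.6 and 3.7 give $\mathbb Eg_k^2\prec L^{1-1/400}$ and
$$\mathbb E\max_{t\le n}\big(X_t-Z_t-N_{\lfloor t/L\rfloor}\big)^2\prec n^{1-1/4000}.\tag{10}$$
By Cauchy–Schwarz, replacing each $\zeta_j^2$ by $(Y_{(j+1)L}-Y_{jL})^2$ costs $\prec KL^{1-1/800}$ in $L^1$ in total. By Lemma 3.3(2), these squares have conditional means $\sigma_{\mathrm q}^2L$ given $\mathcal F_{jL}$, up to errors $\prec L^{3/4}$. Their deviations from the conditional means are martingale differences of size $\prec L$. Therefore
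$$\mathbb E\max_{k\le K}\Big|\sum_{j<k}\zeta_j^2-\sigma_{\mathrm q}^2kL\Big|\prec KL^{1-1/800}+KL^{3/4}+L\sqrt K\prec n^{1-1/8000}.\tag{11}$$

After division by $n$, the bounds (10) and (11) are summable over powers of $2$. So for almost every $\omega$, the corresponding $E^\omega$-expectations are $o(n)$. As the estimates are uniform in $t\le n$, this gives the statements on the quenched mean and variance.

The martingale functional central limit theorem (Ethier and Kurtz, 1986, Theorem 7.1.4) states that martingales with uniformly vanishing jumps, whose quadratic variations converge in probability to $\sigma_{\mathrm q}^2t$, converge to $\sigma_{\mathrm q}B$. Applied under $P^\omega$ to $N_{\lfloor Kt\rfloor}/\sqrt n$, it gives the invariance principle on $[0,1]$ along powers of $2$.

For general $n$ and a time horizon $T$, choose a power of two $n'\in[nT,2nT)$. Along any subsequence on which $n/n'$ converges, the claim on $[0,T]$ follows by Brownian scaling. ∎

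### 3.3 Conditioning on the initial configuration

Let $T_t$ be the exclusion semigroup, which is self-adjoint on $L^2$ of the Bernoulli product measure. Let $\theta_xf(\eta)=f(\eta(x+\cdot))$. Define
$$u_m=\mathbb E[X_m\mid\eta_0],\qquad h_m=u_m-\mathbb EX_m-\beta S_m,\qquad \mathsf A_m=\theta_{2\lfloor vm/2\rfloor}T_m .$$
The function $h_m$ is centred, and $h_m\prec\sqrt m$. We first show that it is nearly additive.

**Lemma 3.8.** *The function $e_n:=h_{2n}-h_n-\mathsf A_nh_n$ satisfies $\mathbb Ee_n^2\prec n^{3/4}$.*

*Proof.* Since $e_n\prec\sqrt n$, it suffices by (3) to prove $\mathbb E|e_n|\prec n^{1/4}$. Put $x=2\lfloor vn/2\rfloor$.

The function $S_{2n}-S_n-\mathsf A_nS_n$ is linear in $\bar\eta_0$. Its coefficients are the difference between $\mathbf 1_{[vn,2vn)}$ and the heat flow at time $n$ of $\mathbf 1_{[x,x+vn)}$. Its variance is therefore $O(\sqrt n)$. It remains to treat $F=u_{2n}-u_n-\mathsf A_nu_n$. Lemma 3.3(1) gives $\mathbb EF\prec1$, so we only need to bound the mean of the positive part of $F$.

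Fix a small $\varepsilon>0$, and put $\ell=\lceil n^{1/2+\varepsilon}\rceil$ and $d=2\lceil n^{1/4+\varepsilon}\rceil$. Let $H$ be the hitting time of $x-4\ell$, and let $\hat H$ be the least even integer not below $H+4\ell/v$. Thus $\hat H$ predicts the arrival time at $x$ from information far to the left of $x$. By Lemma 3.3(1), w.o.p.
$$|\hat H-n|\le\ell,\qquad|X_{\hat H}-x|\le d,\qquad X_{2n}-X_n\le X_{\hat H+n}-X_{\hat H}+d .$$
Let $\Gamma(t)=X^{x+d,t}_{t+n}-(x+d)$. Both $X_{\hat H}$ and $x+d$ are even. So (1) gives, w.o.p.,
$$X_{2n}-X_n\le\Gamma(\hat H)+3d.\tag{12}$$

Fix $t$ with $|t-n|\le\ell$. The event $\{\hat H=t\}$ is determined by the values of $\eta$ and $U$ at sites below $x-4\ell$, up to time $2n$. The walk defining $\Gamma(t)$ stays to the right of $x-\ell$ w.o.p., and we may stop it on hitting that site.

Now delete the clock of the edge $\{x-2\ell-1,\,x-2\ell\}$. By (4), w.o.p. none of the labels read by these two walks has visited that edge before being read. The deletion then changes neither $\mathbf 1\{\hat H=t\}$ nor $\Gamma(t)$. After the deletion, the two are conditionally independent given $\eta_0$. The Markov property gives $\mathbb E[\Gamma(t)\mid\eta_0]=\theta_{x+d}T_tu_n$. So (12) yields, up to an error negligible in $L^1$,
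$$u_{2n}-u_n\le\sum_{|t-n|\le\ell}\mathbb P(\hat H=t\mid\eta_0)\,\theta_{x+d}T_tu_n+3d .\tag{13}$$

By the spectral theorem, $T_{t+1}-T_t$ has norm at most $1/t$ on $L^2$. Consequently
$$\mathbb E\max_{|t-n|\le\ell}|T_tu_n-T_nu_n|\le\frac{C\ell}{n}\,\|u_n-\mathbb Eu_n\|_2=O(d).$$
By (1), $d+\theta_du_n-u_n$ is non-negative. Its mean is $d$, so $\mathbb E|\theta_du_n-u_n|\le2d$. The right side of (13) therefore differs from $\mathsf A_nu_n$ by $O(d)$ in $L^1$. As $\varepsilon$ is arbitrary, the lemma follows. ∎

The next estimate is a quantitative form of the Boltzmann–Gibbs principle of Brox and Rost (1984). For an interval $I$, let $\mu_I(f)=\chi^{-1}\sum_{y\in I}\mathbb E[f\,\bar\eta_0(y)]$.

**Lemma 3.9.** *If $f$ is centred and depends only on the colours in $I$, then for $t\ge1$,*
$$\|T_tf\|_2^2\le C\Big(\frac{\mu_I(f)^2}{\sqrt t}+\frac{|I|^2}{t}\,\|f\|_2^2\Big).$$

*Proof.* We may assume $|I|^2\le t$, since $T_t$ is a contraction. Expand $f$ in the orthonormal basis $\prod_{y\in A}\chi^{-1/2}\bar\eta_0(y)$, with coefficients $\hat f(A)$. Write $f=f_1+f_2$, where $f_1=\sum_{y\in I} a_y\bar\eta_0(y)$ and $f_2$ contains the terms with $|A|\ge2$. Then $\sum_y a_y=\mu_I(f)$.

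The semigroup acts on $(a_y)$ by convolution with the heat kernel $\mathsf p_t$. We have $\|\mathsf p_t\|_2\le Ct^{-1/4}$ and $\|\mathsf p_t(\cdot+1)-\mathsf p_t\|_2\le Ct^{-3/4}$. Moving all the coefficients to one site of $I$ gives
$$\|T_tf_1\|_2\le C|\mu_I(f)|\,t^{-1/4}+C|I|^{3/2}t^{-3/4}\|f\|_2,$$
which suffices because $|I|^2\le t$.

For the remainder, use $|ab|\le(a^2+b^2)/2$ and the fact that $\pi_{2t}$ and its inverse have the same law:
$$\|T_tf_2\|_2^2=\mathbb E\sum_{|A|\ge2}\hat f(A)\hat f(\pi_{2t}A)\le\sum_{|A|\ge2}\hat f(A)^2\,\mathbb P(\pi_{2t}A\subset I).$$
For distinct $y,y'$, the events $\{\pi_{2t}(y)\in I\}$ and $\{\pi_{2t}(y')\in I\}$ are negatively correlated (Liggett, 1985, Proposition VIII.1.7). So the last probability is at most $C|I|^2/t$. ∎

**Lemma 3.10.** $\alpha_{\sigma(\eta_0)}(n)\prec n^{9/10}$.

*Proof.* Since $\mathbb EW_n\prec1$, it suffices to bound $\|h_n\|_2^2$. Let $r_0$ be a power of $2$ of order $n^{2/5}$. Below, $r$ and $m$ range over powers of $2$ between $r_0$ and $n$. Iterating $h_{2m}=(1+\mathsf A_m)h_m+e_m$ gives
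$$h_n=\mathsf B_{r_0}h_{r_0}+\sum_{r_0\le r<n}\mathsf B_{2r}e_r,\qquad \mathsf B_r:=\prod_{r\le m<n}(1+\mathsf A_m)=\sum_{0\le i<n/r}\theta_{z_i}T_{ir},\tag{14}$$
where $|z_i-vir|\le2\log_2n$.

Call $f$ *localised in $I$* if its conditional expectation given the colours in $I$ differs from $f$ negligibly in $L^2$. By Lemma 3.3(4), resampling the colours outside $I_r$ leaves $X_r$ unchanged w.o.p. Hence $h_r$ is localised in $I_r$. Using (4) as well, $e_r$ is localised in $[-2r,3r]$.

Let $f$ be one of these functions, localised in an interval $I$ with $|I|\le3r$, and consider $\mathsf B_rf$. We may replace $f$ by its conditional expectation. Then the scalar product of the $i$-th and $j$-th terms is
$$\mathbb E\big[\theta_{z_i}f(\eta_0)\,\theta_{z_j}f(\eta_{(i+j)r})\big].$$
Given the clocks, this vanishes unless a label moves from $I+z_i$ to $I+z_j$. By (4), each term therefore has a non-negligible scalar product with only $\prec1+\sqrt n/r$ terms. Hence
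$$\|\mathsf B_rf\|_2^2\prec1+\Big(1+\frac{\sqrt n}r\Big)\sum_{0\le i<n/r}\|T_{ir}f\|_2^2 .$$
For $r\le\sqrt n$, Lemma 3.9 turns this into
$$\|\mathsf B_rf\|_2^2\prec1+\frac{n\,\mu_I(f)^2}{r^2}+\sqrt n\,\|f\|_2^2.\tag{15}$$
Cauchy–Schwarz gives $\mu_I(f)^2\le Cr\|f\|_2^2$. Using this in (15) when $r\le\sqrt n$, and contractivity when $r>\sqrt n$, we obtain $\|\mathsf B_rf\|_2^2\prec1+(n/r)\|f\|_2^2$ for all $r$. Lemma 3.8 now yields
$$\|\mathsf B_{2r}e_r\|_2^2\prec nr^{-1/4}\le Cn^{9/10}.$$

For the first term of (14) we use the value of $\beta$. Take $r=r_0$. The sum of $\bar\eta_0$ over $I_r$ differs from $S_r$ by $\prec n^{\varepsilon}r^{1/4}$. Moreover, by Lemma 3.3(5),
$$\mathbb E[h_rS_r]-\mathbb E[Y_rJ_r]=\mathbb E[(W_r-\beta S_r)S_r]-\mathbb E[(W_r-\beta J_r)J_r]\prec r^{3/4}.$$
Since $\langle Y,J\rangle=0$, Lemma 3.3(2) gives $\mathbb E[Y_rJ_r]\prec r^{3/4}$. Thus $\mu_{I_r}(h_r)\prec n^\varepsilon r^{3/4}$. As $\varepsilon$ is arbitrary, (15) gives
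$$\|\mathsf B_{r_0}h_{r_0}\|_2^2\prec nr_0^{-1/2}+r_0\sqrt n\le Cn^{9/10}.$$
There are $O(\log n)$ terms in (14), so the lemma follows. ∎

### 3.4 Coupling two walks in the same environment

Let $X'$ be a second walk from the origin, driven by the same $\omega$ and independent uniforms $U'$. Primes denote the objects associated with it. Conditional independence gives
$$\alpha_{\sigma(\omega)}(n)=\mathbb E\big[(X_n-Z_n)(X_n'-Z_n)\big].$$
In this subsection $\mathcal E=\sigma(\eta_0)$. Then $N$ and $N'$ are martingales for the common filtration $\mathcal G_k=\mathcal H_{kL}\vee\mathcal H'_{kL}$, which is generated by $\eta_0$, the clocks up to time $kL$, and both families of uniforms before that time. Lemmas 3.6 and 3.10 give
$$\|X_{kL}-Z_{kL}-N_k\|_2\prec (KL^{9/10})^{1/2}\prec n^{1/2-1/200},\qquad k\le K.\tag{16}$$
Put $\Delta_t=X_t-X'_t$ and $\mathcal C_k=\{|\Delta_{kL}|\le5L\}$.

**Lemma 3.11.** $\sum_{k<K}\mathbb P(\mathcal C_k)\prec Kn^{-1/400}$.

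*Proof.* Let $\Lambda$ be a power of $2$ of order $n^{1-1/200}$, and put $\lambda=\Lambda/L$. By Lemma 3.5, $\mathbb E\Delta_\Lambda^2=2\,\mathbb E\operatorname{Var}^\omega X_\Lambda\ge c\Lambda$. Also $\Delta_\Lambda\prec\sqrt\Lambda$. So (3) shows that $\mathbb E|\Delta_\Lambda|\ge n^{-\varepsilon}\sqrt\Lambda$ for each $\varepsilon>0$ and large $n$.

We transfer this to walks that are close at time $t=kL\le n-\Lambda$. Start walks $\hat X$ and $\hat X'$ from $z=X_t+10L$ at time $t$, driven by $U$ and $U'$ respectively.

The argument for (5) shows that, given $\mathcal F_t\vee\mathcal F'_t$, the colours outside $M_t\cup M_t'$ are i.i.d. Bernoulli($\rho$). On $\mathcal C_k$, w.o.p. all labels of $M_t\cup M'_t$ are to the left of $z-4L$ at time $t$. Resampling them as in Lemma 3.4 gives
$$\mathbb E\big[|\hat X_{t+\Lambda}-\hat X'_{t+\Lambda}|;\,\mathcal C_k\big]=\mathbb P(\mathcal C_k)\,\mathbb E|\Delta_\Lambda|+\text{negligible}.$$
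By (9), $\mathbb E|\hat X_{t+\Lambda}-X_{t+\Lambda}|\prec L$. On $\mathcal C_k$, (1) places $\hat X'$ between $X'$ and the $U'$-walk started from $X'_t+16L$ at time $t$. So (9) also gives $\mathbb E[|\hat X'_{t+\Lambda}-X'_{t+\Lambda}|;\mathcal C_k]\prec L$. Consequently
$$\mathbb E\big[|\Delta_{t+\Lambda}|;\,\mathcal C_k\big]\ge n^{-\varepsilon}\sqrt\Lambda\;\mathbb P(\mathcal C_k)-n^\varepsilon L .$$

We now count close encounters as in Tanaka's formula. The process $\Xi_k=|N_k-N_k'|$ is a submartingale. Both walks have the same centring $Z$. So by (16), $\Xi_k$ differs from $|\Delta_{kL}|$ by $\prec n^{1/2-1/200}$ in $L^2$. Since $\mathcal C_k\in\mathcal G_k$, for large $n$ we get
$$\mathbb E\Xi_{k+\lambda}-\mathbb E\Xi_k\ge\mathbb E[\Xi_{k+\lambda}-\Xi_k;\,\mathcal C_k]\ge n^{-\varepsilon}\sqrt\Lambda\;\mathbb P(\mathcal C_k)-n^{1/2-1/200+\varepsilon}.$$
The sum of the left side over $k\le K-\lambda$ is at most $\lambda\,\mathbb E\Xi_K\prec\lambda\sqrt n$. Bounding the remaining probabilities by $1$, we obtain
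$$\frac1K\sum_{k<K}\mathbb P(\mathcal C_k)\prec\sqrt{\frac\Lambda n}+\frac{n^{1/2-1/200}}{\sqrt\Lambda}+\frac\Lambda n\le Cn^{-1/400}.\qquad∎$$

*Proof of Lemma 3.7.* By (16), it suffices to bound
$$\mathbb E\big[\mathbb E[N_K\mid\omega]^2\big]=\mathbb E[N_KN_K']=\sum_{k<K}\mathbb E[\zeta_k\zeta_k'].$$
Off $\mathcal C_k$, the two walks spend the next $L$ steps in $\mathcal G_k$-measurable intervals at distance more than $3L$. During this time, delete the clock of an edge midway between the intervals. By (4), w.o.p. neither walk changes. After the deletion, their increments are conditionally independent given $\mathcal G_k$. So $\mathbb E[\zeta_k\zeta_k';\mathcal C_k^c]$ is negligible.

Since $\zeta_k\zeta'_k\prec L$, Lemma 3.11 gives $\mathbb E[N_KN'_K]\prec LKn^{-1/400}=n^{1-1/400}$. ∎

## 4 Examples

### 4.1 Drifts of the same sign

If $p_\circ>1/2$, then $v\ge2p_\circ-1>0$, and Theorem 2.2 applies at every density. The random centring is thus needed even when there are no traps, and however large $\gamma$ is.

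### 4.2 Opposite drifts

If $p_\circ=1-p_\bullet$, then $\rho_c=1/2$ (Conchon-Kerjan et al., 2024, Corollary 1.3). Theorem 2.2 applies for every $\rho\ne1/2$ and every $\gamma>0$. It shows that the rescaled positions of two walkers in the same environment are jointly Gaussian in the limit, with correlation $\sigma_{\mathrm e}^2/\sigma^2$ strictly between $0$ and $1$.

## 5 Further remarks and possible extensions

### 5.1 The critical density

We prove nothing at $\rho_c$ itself, where (2) is unavailable. Conchon-Kerjan et al. (2024) suggest a link between the regularity of $v$ near $\rho_c$ and the size of the fluctuations. Theorem 2.2 provides one:
$$\sigma^2(\rho)>\frac{\rho(1-\rho)\,v'(\rho)^2}{|v(\rho)|}=4\rho(1-\rho)\Big(\frac{\mathrm d}{\mathrm d\rho}\sqrt{|v(\rho)|}\Big)^2,\qquad\rho\ne\rho_c .$$
Suppose that $\rho_c\in(0,1)$ and that $v(\rho)\to0$ as $\rho\to\rho_c$. Then either $\sigma$ is unbounded near $\rho_c$, or $v(\rho)=O((\rho-\rho_c)^2)$.

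### 5.2 Other conservative environments

We expect Theorem 2.2 to hold for the walk on a Poisson field of independent random walks studied by Hilário et al. (2015), with $\chi$ replaced by the variance of the occupation number. The marking scheme would have to be changed, and we have not carried this out. Without (1), Lemmas 3.4, 3.5 and 3.8 would need different proofs.

## Appendix A. Proof of Lemma 3.1

Take $a$ from (2). All constants below are uniform in $\rho\ge\rho_0$. Choose $\lambda>0$ so small that $\kappa:=\exp(2\gamma(\cosh\lambda-1)-\lambda a)<1$. Exponential moments, summed over labels, give
$$\mathbb P\Big(\max_{y<0}\pi_s(y)\ge as+r\Big)\le C\kappa^se^{-\lambda r}.\tag{17}$$

*Success of a trial.* By (2) and (17), $\mathbb P(s<R(0)<\infty)$ decays faster than any power of $s$. For large $r$, they also show that with probability at least $1/2$,
$$X_s\ge as-r\quad\text{and}\quad\max_{y<0}\pi_s(y)<as+r\qquad\text{for all }s\in\mathbb N_0 .$$
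With probability $(p_\circ e^{-\gamma})^{2r}$, we have $U_{s,s}\le p_\circ$ for all $s<2r$, and the edge $\{-1,0\}$ is silent up to time $2r$. Given this, $X_{2r}=2r$, the negative labels occupy the negative sites, and $\eta_{2r}$ is still a Bernoulli product configuration. Applying the two bounds above from time $2r$ gives $\mathbb P(D_0)\ge\frac12(p_\circ e^{-\gamma})^{2r}$.

*Many clean times.* Put
$$\bar X_t=\max_{s\le t}\big(X_s+a(t-s)\big),\qquad\Phi_t=\sum_{y\in M_t}e^{\lambda(\pi_t(y)-\bar X_t)}.$$
The set $M_{t+1}$ consists of $M_t$, the label read at time $t$, and the labels to the left of $X_{t+1}$ at time $t+1$. Since $\bar X_{t+1}\ge\max(\bar X_t+a,\,X_{t+1})$,
$$\mathbb E[\Phi_{t+1}\mid\mathcal F_t]\le\kappa(\Phi_t+1)+\sum_{j\ge1}e^{-\lambda j}=:\kappa\Phi_t+C_0 .$$
For any $A>1$, it follows that
$$\mathbb E[\Phi_{t+1}+A\mid\mathcal F_t]\le(\Phi_t+A)\exp\Big(\frac{C_0}A-\frac{1-\kappa}2\,\mathbf 1\{\Phi_t\ge A\}\Big).$$
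Hence $G=\#\{t<n:\Phi_t\ge A\}$ satisfies $\mathbb Ee^{(1-\kappa)G/2}\le Ce^{C_0n/A}$. Fix $A$ so large that $G\le an$ w.o.p.

The running maximum of $X_t-at$ increases only at times with $X_t=\bar X_t$, and then by at most $1$. By (2), w.o.p. there are at least $2an$ such times in $[1,n]$. So w.o.p. at least $an-1$ times $t<n$ satisfy both $X_t=\bar X_t$ and $\Phi_t<A$.

At such a time, all marked labels are at or to the left of $X_t+r'$, where $r'=\lceil\lambda^{-1}\log A\rceil$. With conditional probability $(p_\circ e^{-\gamma})^{r'+1}$, the uniforms force the next $r'+1$ steps to the right while the edge $\{X_t+r',\,X_t+r'+1\}$ stays silent. Then $t+r'+1$ is clean. Select these stopping times successively, at least $r'+1$ apart, and compare with a binomial variable. W.o.p. there are at least $cn$ clean times in $[1,n]$.

*The tail of $\tau_1$.* Let $s_1$ be the first positive clean time. While $R(s_i)<\infty$, let $s_{i+1}$ be the first clean time not before $R(s_i)$. Given $\mathcal F_{s_i}$, the variable $R(s_i)-s_i$ has the law of $R(0)$, by (5). So w.o.p. fewer than $n^{1/3}$ trials fail, and each failed trial lasts at most $n^{1/3}$.

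Every positive clean time before the successful trial lies in one of the intervals $[s_i,R(s_i))$ of the failed trials. There are thus at most $n^{2/3}<cn$ such times. Hence $\tau_1\le n$ w.o.p. ∎

## Appendix B. Proof of Lemma 3.5

Let $G_r$ be the event that $X_s>\pi_s(y)$ for all $s\in\mathbb N_0$ and all $y\le-r$. We claim that, for some $r\ge1$,
$$\mathbb E\big[X_m^{2,0}-X_m;\ G_r\big]\ge1\qquad\text{for all }m\ge0.\tag{18}$$
Without the restriction to $G_r$, the mean is $2$ by translation invariance.

Let $F_j$ be the event that the condition defining $G_r$ first fails at time $j$. It belongs to $\mathcal F_j$. It also belongs to the corresponding $\sigma$-algebra for $X^{2,0}$, because by (1) that walk marks every label read by $X$. Applying Lemma 3.3(3) to both walks gives
$$\mathbb E\big[X_m^{2,0}-X_m;\ G_r^c\big]\le C\sum_{j\ge1}(j+1)\,\mathbb P(F_j)^{1/2}.$$
By (2) and (17), $\mathbb P(F_j)$ decays faster than any power of $j$, uniformly in $r$. For fixed $j$, it tends to $0$ as $r\to\infty$. Dominated convergence proves (18). Note that $(X^{2,0}_m-X_m)\mathbf 1_{G_r}$ does not depend on the colours of the labels $y\le-r$.

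Let $t\le n-r-2$, write $x=X_t$, and put
$$\Theta_t=X_n^{x+1,t+1}-X_n^{x-1,t+1}\ge0 .$$
Let $E_t$ be the event that all of the following hold:

- $t$ is clean and $p_\circ<U_{x,t}\le p_\bullet$;
- the edge $\{x,x+1\}$ is silent during $[t,\,t+r+2]$;
- $U_{x\pm1+i,\,t+1+i}\le p_\circ$ for $0\le i\le r$;
- $G_r$ occurs for the system with origin moved to $(x+r,\,t+r+2)$.

Under the first three conditions, the two walks defining $\Theta_t$ are at $x+r$ and $x+r+2$ at time $t+r+2$. At that time, the labels of $M_t$ and the label read at time $t$ are all at or to the left of $x$. By (5) and (18),
$$\mathbb E[\Theta_t;E_t]\ge(p_\bullet-p_\circ)\,e^{-\gamma(r+2)}\,p_\circ^{2r+2}\;\mathbb P(t\text{ is clean}).$$
Lemma 3.1 now gives
$$\sum_{t\le n-r-2}\mathbb E[\Theta_t;E_t]\ge cn\qquad\text{for large }n.\tag{19}$$

*The quenched variance.* Under $P^\omega$, consider the martingale $E^\omega[X_n\mid X_0,\dots,X_t]$. Its increment at time $t$ has conditional variance $p(1-p)\,E^\omega[\Theta_t\mid X_t]^2$, where $p\in\{p_\circ,p_\bullet\}$. Jensen's inequality, Cauchy–Schwarz and (19) give
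$$\mathbb E\operatorname{Var}^\omega X_n\ge c\sum_{t\le n-r-2}(\mathbb E\Theta_t)^2\ge c'n .$$

*The covariance.* By (5), $\mathbb E[\bar\eta_0(y)\mid\mathcal F_n]=\bar\eta_0(y)\mathbf 1\{y\in M_n\}$. Hence $\mathbb EJ_n=0$ and
$$\mathbb E[W_nJ_n]=\sum_{y\ge0}\mathbb E[X_n\bar\eta_0(y)]=\chi\sum_{y\ge0}\mathbb E[\nabla_yX_n],$$
where $\nabla_yX_n\ge0$ is the change in $X_n$ when the colour of $y$ is switched from $0$ to $1$.

The event $E_t\cap\{\pi_t(y)=X_t\}$ does not depend on the colour of $y$, and on it $\nabla_yX_n=\Theta_t$. It forces $y\in M_{t+1}\setminus M_t$. So it requires $y\ge0$, and for each $y$ it occurs for at most one $t$. Therefore $\sum_{y\ge0}\nabla_yX_n\ge\sum_t\Theta_t\mathbf 1_{E_t}$, and (19) completes the proof. ∎
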